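# Star 5-colouring below maximum average degree 46/17: the sharp threshold for a forest and two 2-independent sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph with maximum average degree less than 46/17 can be partitioned into an induced forest and two 2-independent sets, and is therefore star 5-colourable. This improves the bound 8/3 of Choi and Park. The constant 46/17 is best possible for the partition, which answers a question of theirs.

## 1. Introduction

Graphs are finite and simple. A *star colouring* is a proper vertex colouring with no 2-coloured path on four vertices, and $\chi_s(G)$ is the least number of colours in one. The *maximum average degree* $\operatorname{mad}(G)$ is the largest average degree of a nonempty subgraph of $G$.

A set is *2-independent* if its vertices are pairwise at distance at least 3. An *$\mathcal{FI}_k$-partition* of $G$ is a partition of $V(G)$ into a set inducing a forest and $k$ 2-independent sets. Such a partition gives $\chi_s(G)\le k+3$: root each tree, colour it by depth modulo 3, and give each 2-independent set its own colour. This idea goes back to Albertson et al. [1]. Following Choi and Park [5], put
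$$h(k)=\inf\{\operatorname{mad}(G): G\text{ has no }\mathcal{FI}_k\text{-partition}\}.$$

**Previous results.** Bu, Cranston, Montassier, Raspaud and Wang [4] proved that $\chi_s(G)\le5$ if $\operatorname{mad}(G)<18/7$ and $G$ has girth at least 6. Kündgen and Timmons [6] proved that $\chi_s(G)\le 6$ if $\operatorname{mad}(G)<8/3$. Brandt et al. [3] proved that $h(1)=5/2$.

To our knowledge, the best result for five colours is that of Choi and Park [5]: if $\operatorname{mad}(G)\le 8/3$, then $G$ has an $\mathcal{FI}_2$-partition, so $\chi_s(G)\le5$. They also showed that $h(2)\le46/17$ and asked whether equality holds [5, Question 3].

**New result.** We prove that it does.

**Theorem 1.** *If $\operatorname{mad}(G)<46/17$, then $V(G)$ can be partitioned into a set $F$ inducing a forest and two 2-independent sets. Moreover, the partition can be chosen so that the edges outside $G[F]$ also form a forest. In particular $\chi_s(G)\le5$, and $h(2)=46/17$.*

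Sharpness refers to the partition. We do not claim that $46/17$ is the threshold for star 5-colourability itself.

The proof uses the potential method, in the style of Borodin and Kostochka [2] and Brandt et al. [3]. Our two vertex capacities encode the pendent triangle and the gadget $J_1$ of [5]. The use of submodularity and several small configurations also have counterparts in [5]. The main new idea is to require a second forest instead of keeping track of the two 2-independent sets. This lets us contract an already partitioned subgraph to two vertices.

For completeness we include a sharpness example, which works for every $k$.

**Proposition 2.** *For $k\ge1$, let $a=3k^2+4k+3$ and $b=2k^2+3k+3$. Then $h(k)\le 2a/b$. In particular $h(2)\le46/17$.*

*Proof.* Take a star with centre $v$ and $k$ leaves. Attach $k+1$ pendent triangles at $v$ and $k$ at each leaf. In an $\mathcal{FI}_k$-partition with forest $F$, each closed neighbourhood has at most $k$ vertices outside $F$, and each triangle has at least one. This forces $v\notin F$. It then forces all $k$ leaves of the star out of $F$, a contradiction.

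Consider a connected induced subgraph with $n$ vertices, $m$ edges, $\tau$ triangles and $j$ vertices of the star. Then $m=n-1+\tau$, $n\ge j+2\tau$ and $\tau\le kj+1$. Hence
$$an-bm\ge b+(k^2+k)j-(k+3)\tau\ge2k(k+1-j)\ge0 .$$
So the maximum average degree is at most $2a/b$. ∎

## 2. A weighted statement

An *instance* is a graph in which each vertex $v$ has a *type* $(p(v),q(v))\in\{0,1,2,3\}\times\{0,1,2\}$. A vertex of type $(3,2)$ is *full*, and a vertex of type $(1,0)$ is a *wall*. A *$d$-vertex* is a vertex of degree $d$. We identify a vertex set with the instance it induces.

Given a partition $(F,I)$ of the vertices, call an edge *blue* if both its ends lie in $F$, and *red* otherwise. Let $d_I(v)$ be the number of neighbours of $v$ in $I$. The partition is *valid* if:

* **(V1)** $d_I(v)<p(v)$ for all $v\in F$, and $d_I(v)<q(v)$ for all $v\in I$;
* **(V2)** there is no blue cycle and no red cycle.

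Restrictions of valid partitions are valid. Define the *potential* by
$$\rho(v)=5p(v)+4q(v),\qquad \rho(R)=\sum_{v\in R}\rho(v)-17e(R),$$
where $e(R)$ is the number of edges inside $R$. The potential is additive over components. It is also submodular: $\rho(A)+\rho(B)\ge\rho(A\cup B)+\rho(A\cap B)$. An instance is *sparse* if $\rho(R)\ge1$ for every nonempty $R$. It suffices to check this for connected $R$.

**Theorem 3.** *Every sparse instance has a valid partition.*

*Proof of Theorem 1 from Theorem 3.* Make every vertex full. Then $\rho(R)=23|R|-17e(R)$, so the instance is sparse and has a valid partition $(F,I)$. The blue and red edges form the two required forests.

Let $J$ be the graph on $I$ joining vertices at distance at most 2 in $G$. By (V1), each edge of $J$ is either a red edge or comes from a red path of length two with middle vertex in $F$. Also by (V1), each middle vertex serves only one edge of $J$. A cycle in $J$ would thus give a red cycle. So $J$ is a forest, and a proper 2-colouring of $J$ splits $I$ into two 2-independent sets. Proposition 2 now gives $h(2)=46/17$. ∎

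### Conventions

In a given partition, a vertex $v$ is

* *ready* if $v\in I$ or $d_I(v)\le p(v)-2$;
* *clean* if $v\in F$, $p(v)\ge2$ and $d_I(v)=0$.

A ready vertex of $F$ can accept another neighbour in $I$. A clean vertex is ready and meets no red edge. We use two ways of lowering a type.

* *Reserving at $v$* replaces $p(v)$ by $\max\{p(v)-1,0\}$. This costs at most 5 in potential. In every valid partition of the new instance, $v$ is ready.
* *Clearing $v$* replaces $p(v)$ by 1 if $p(v)\ge2$, and by 0 otherwise. This costs at most 10. In every valid partition of the new instance, $v$ is in $I$ or clean.

The words "ready" and "clean" always refer to the original types. When we extend a partition to a few more vertices, (V2) is checked by repeatedly discarding vertices that meet at most one edge of the colour in question.

Suppose that Theorem 3 is false. Choose a counterexample $G=(V,E)$ with $|V|+|E|$ minimum and, subject to this, $\rho(V)$ maximum. "Smaller" refers to $|V|+|E|$. Then $G$ is connected, $|V|\ge2$, and every proper subset of $V$ has a valid partition.

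**Lemma 4.** *$G$ has minimum degree at least 2, and no 2-vertex has type $(3,1)$.*

*Proof.* Let $w$ be a leaf with neighbour $v$. Delete $w$ and change the type of $v$ as in the table, never lowering a value below 0.

| type of $w$ | change at $v$ | class of $w$ |
|---|---|---|
| $p(w)\ge2$ | none | $F$ |
| $(1,2)$ | lower $q$ by 1 | that of $v$ |
| $(1,1)$ or $(1,0)$ | set $q=0$ | $F$ |
| $(0,2)$ | lower $p$ and $q$ by 1 | $I$ |
| $(0,1)$ | lower $p$ by 1, set $q=0$ | $I$ |

In the last four rows the cost is at most $17-\rho(w)$. So a set $R\ni v$ has new potential at least $\rho(R\cup\{w\})\ge1$. The new instance is therefore sparse, and a valid partition of it extends to $G$ as shown.

If a 2-vertex $v$ has type $(3,1)$, make it full. By the maximality of $\rho(V)$, the new instance has a valid partition. If $v\in I$ and $v$ has a neighbour in $I$, move $v$ to $F$. The result is valid for $G$. ∎

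## 3. Contraction and the gap lemma

Let $R$ and $O$ be disjoint vertex sets of a sparse instance, such that each vertex of $O$ has at most one neighbour in $R$. Let $\varphi$ be a valid partition of $R$. A set $Q\subseteq O$ *sees $F$* if it has a neighbour in $R\cap F$, and *sees $I$* if it has a neighbour in $R\cap I$. Let $z(Q)$ be $0$, $4$, $5$ or $9$ according as $Q$ sees neither class, only $I$, only $F$, or both. Call $Q$ *attached* if it is nonempty and each of its components has a neighbour in $R$.

The instance $O/\varphi$ consists of $O$ and two *roots*:

* a wall $z_F$, joined to the vertices of $O$ with a neighbour in $R\cap F$;
* a vertex $z_I$ of type $(0,1)$, joined to those with a neighbour in $R\cap I$.

An isolated root is omitted.

**Lemma 5.**

(a) *Every valid partition of $O/\varphi$ puts all neighbours of $R$ in $O$ into $F$, and combines with $\varphi$ to give a valid partition of $R\cup O$.*

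(b) *A vertex set $X$ of $O/\varphi$ with $X\cap O=Q$ has potential at least*
$$\rho(R\cup Q)-\rho(R)+z(Q).\tag{1}$$
*If (1) is positive for every attached $Q$, then $O/\varphi$ is sparse.*

*Proof.* (a) The types force $z_F\in F$ and $z_I\in I$, and force all their neighbours into $F$. Hence (V1) holds on $R\cup O$, and every edge between $R$ and $O$ has the colour of the corresponding root edge. A monochromatic cycle would contain a segment that leaves $R$, runs through $O$ and returns. The two ends of this segment lie in the same class, so it gives a monochromatic cycle through a root.

(b) Adding a root adjacent to $Q$, or deleting a root not adjacent to $Q$, lowers the potential. When $X$ contains exactly the roots adjacent to $Q$, its potential is (1). Finally, if $X$ is connected and $Q$ is not attached, then $X$ is a single root or a subset of $O$, and has positive potential. ∎

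A *piece* is a connected set $R$ with $2\le|R|<|V|$. Its *boundary* consists of its vertices that have a neighbour outside $R$. A valid partition of a piece is *of kind $F$*, *of kind $I$*, or *mixed*, according as the boundary lies in $F$, lies in $I$, or meets both classes.

**Lemma 6 (gap lemma).** *Let $R$ be a piece.*

(a) *We have $\rho(R)\ge5$. Hence every proper subset of $V$ that spans an edge has potential at least 5.*

(b) *If $R$ has a mixed partition, then $\rho(R)\ge9$. If equality holds, there is a set $Q\subseteq V\setminus R$ that does not see $F$ under this partition and such that $R\cup Q$ is a piece of potential 5.*

(c) *If $R$ has a partition of kind $F$, then $\rho(R)\ge10$.*

*Proof.* Assume $\rho(R)\le9$. Let $\varphi$ be any valid partition of $R$, and put $O=V\setminus R$. No vertex of $O$ has two neighbours in $R$, since $9+23-34<0$. The instance $O/\varphi$ is smaller than $G$ and has no valid partition, by Lemma 5(a). So it is not sparse, and some attached $Q$ satisfies
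$$\rho(R\cup Q)+z(Q)\le\rho(R).\tag{2}$$
Since $z(Q)\ge4$, this proves (a).

Suppose that $\varphi$ is mixed. By (2), $z(Q)\ne9$, so $Q\neq O$ and $R\cup Q$ is a piece. By (a), the left side of (2) is at least $5+4$. This proves (b), including the equality statement.

If $\varphi$ is of kind $F$, then $z(Q)=5$ and $\rho(R)\ge6$. Together with (b), this shows:

> $(*)$ A piece that has a valid partition with a boundary vertex in $F$ has potential at least 6.

To prove (c), suppose that $\varphi$ is of kind $F$ and $\rho(R)\le9$. We first show that every valid partition $\psi$ of $R$ is of kind $F$.

If $\psi$ is of kind $I$, contract $R$ to one vertex of type $(1,1)$. This vertex has potential $9\ge\rho(R)$, so the smaller instance is sparse. A valid partition of it is a valid partition of $O/\varphi$ or of $O/\psi$, a contradiction.

If $\psi$ is mixed, take the set $Q$ given by (b) for $\psi$. For every attached $Q'\subseteq Q$, part (a) gives $\rho(R\cup Q')-\rho(R)+5\ge1$. So $Q/\varphi$ is sparse, and $\varphi$ extends to $R\cup Q$. A boundary vertex of $R$ that lies in $F$ under $\psi$ has no neighbour in $Q$. It is therefore a boundary vertex of $R\cup Q$, and it lies in $F$ under $\varphi$. As $\rho(R\cup Q)=5$, this contradicts $(*)$.

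*Case 1: some boundary vertex $x$ is not a wall.* Since $p(x)\ge1$, we have $\rho(x)\ge9$. Applying $(*)$ to restrictions of $\varphi$, we see that every subset of $R$ containing $x$ has potential at least 6. So $R$ stays sparse when we reserve at $x$, and we may assume that $x$ is ready under $\varphi$.

Let $y\in O$ be adjacent to $x$. Form $G'$ from $O/\varphi$ by subdividing $z_Fy$ with a full vertex. Nonempty sets avoiding $z_F$ have positive potential. A set that contains $z_F$ and meets $O$ in $Q$ has potential at least $\rho(R\cup Q)-4$, and at least 6 more than this if $y\in Q$. If $y\notin Q$, then $\rho(R\cup Q)\ge5$ by (a). Thus $G'$ is sparse.

The instance $G'$ is no larger than $G$, and its total potential is $\rho(V)-\rho(R)+11>\rho(V)$. So it has a valid partition, which we combine with $\varphi$. All neighbours of $z_F$ in $G'$ lie in $F$. Hence $xy$ is the only edge leaving $R$ that can be red, and $x$ is ready. A blue cycle would give one in $G'$, as in Lemma 5. So $G$ has a valid partition, a contradiction.

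*Case 2: all boundary vertices are walls.* If there is only one, say $x$, combine $\varphi$ with a valid partition of $O\cup\{x\}$.

Otherwise take two of them, $x_1$ and $x_2$. By sparsity they are nonadjacent and have no common neighbour. Every subset of $R$ containing both has potential at least 6, by $(*)$ and additivity. So identifying $x_1$ and $x_2$ into one wall turns $R$ into a smaller sparse instance. Hence $R$ has a valid partition in which $x_1$ and $x_2$ lie in different blue components.

Form $G'$ from $O$ by adding two walls. Join one to the neighbours in $O$ of the blue component of $x_1$, and the other to the remaining neighbours of $R$ in $O$. Compute potentials as in Lemma 5(b). If $Q\subseteq O$ is adjacent to both new walls, we get at least $1-9+10$. If it is adjacent to exactly one, then $Q\ne O$ and we get at least $5-9+5$. So $G'$ is sparse, and it is smaller than $G$.

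Combine a valid partition of $G'$ with that of $R$. All edges leaving $R$ are blue, and a blue cycle using them would give a blue closed trail in $G'$. So $G$ has a valid partition, a contradiction. ∎

A vertex $w\in H\subseteq V$ is *locked in $H$* if it lies in $I$ in every valid partition of $H$.

**Corollary 7.** *Let $w\in H\subsetneq V$. Suppose that $w$ is not a wall and has a neighbour outside $H$. Then $w$ is locked in $H$, or every subset of $H$ containing $w$ has potential at least 9. In either case $H$ has a valid partition in which $w$ is ready.*

*Proof.* Suppose that $w$ is not locked. Then $p(w)\ge1$, so $\rho(w)\ge9$. Every piece in $H$ containing $w$ has potential at least 9 by Lemma 6(b) and (c). So the same holds for all subsets of $H$ containing $w$, and we can reserve at $w$. ∎

## 4. Connectors

A *connector* is a full 2-vertex that is not adjacent to a wall.

**Lemma 8.** *Let $x$ be a 2-vertex with $p(x)\ge2$ and $q(x)\ge1$ that is not adjacent to a wall. Then no neighbour of $x$ is a 2-vertex with $p\ge2$.*

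*Proof.* Let $y$ be such a neighbour, and let $w,w'$ be the other neighbours of $x,y$, possibly equal. Take a valid partition of $G-x-y$ with $w$ ready. Put $y$ in $F$. Put $x$ in $I$ if $w,w'\in F$, and in $F$ otherwise. This partition is valid. ∎

The next lemma supplies the extra potential that we need next to connectors.

**Lemma 9.** *Let $S$ be a connected set, and let $ry$ be an edge with $r\in S$ and $y\notin S$. Let $W$ be the set of outer ends of the other edges leaving $S$. Put $\gamma=17m-\sum_{v\in S}\rho(v)$, where $m$ is the number of edges with at least one end in $S$. Let $R$ have minimum potential subject to $W\subseteq R\subseteq V\setminus S$, and suppose that $\rho(R)<\gamma$.*

*Then $y\notin R$. Moreover, $R\cup S$ does not have valid partitions $\varphi_1,\varphi_2$ that agree on $R$ and satisfy:*

(i) *under $\varphi_1$, the vertex $r$ is in $F$ and ready, and no red path joins it to $R\cap I$;*

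(ii) *under $\varphi_2$, the vertex $r$ is in $I$.*

*Proof.* If $y\in R$, then $\rho(R\cup S)=\rho(R)-\gamma<0$. So $y$ lies in $O=V\setminus(R\cup S)$. Suppose that $\varphi_1,\varphi_2$ exist, and let $\varphi$ be their restriction to $R$.

By the choice of $R$, every component of $R$ meets $W$, so $R\cup S$ is connected. Also $\rho(R\cup Q)\ge\rho(R)$ for all $Q\subseteq O$. Hence each vertex of $O$ has at most one neighbour in $R$, and $O/\varphi$ is sparse. As it is smaller than $G$, it has a valid partition.

Let $\psi$ be any valid partition of $O/\varphi$. By Lemma 5(a), both $\varphi_1\cup\psi$ and $\varphi_2\cup\psi$ are valid on $G-ry$. In that graph, every red edge leaving $R\cup S$ starts in $R\cap I$. If $\psi$ put $y$ in $I$, then $\varphi_1\cup\psi$ would be valid on $G$ by (i). So every such $\psi$ puts $y$ in $F$.

For $y\in Q\subseteq O$ write $T_Q=R\cup S\cup Q$, so that $\rho(T_Q)=\rho(R\cup Q)-\gamma$. Call such a set $Q$ *free* if $T_Q$ is connected and $Q$ has no neighbour in $R\cap F$. We claim that
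$$\rho(T_Q)\ge10\quad\text{for every free }Q.\tag{3}$$

If $Q$ is free, then $\varphi_1\cup\psi$ is valid on $T_Q$, because $ry$ is the only blue edge between $R\cup S$ and $Q$. In particular $O$ is not free, so some vertex of $R\cap F$ has a neighbour in $O$. This vertex is on the boundary of $T_Q$ for every free $Q$. So $\rho(T_Q)\ge9$ by Lemma 6. If equality held, the partition would be mixed, and Lemma 6(b) would enlarge $Q$ to a free set $Q'$ with $\rho(T_{Q'})=5$. This is impossible, so (3) holds.

Now form $G'$ from $O/\varphi$ as follows. If $O$ sees $I$, clear $y$ and put $c=10$. Otherwise reserve at $y$ and put $c=5$. Since $O$ sees $F$, we have $c\le z(O)+1$.

Let $X\ni y$ be connected in $G'$, and put $Q=X\cap O$. Then $T_Q$ is connected. By (1) and $\rho(R)\le\gamma-1$, the potential of $X$ is at least
$$\rho(T_Q)+1+z(Q)-c .$$
This is positive if $z(Q)=z(O)$. It is positive by (3) if $Q$ does not see $F$. In the remaining case $z(Q)=5$ and $Q\ne O$, and it is positive by Lemma 6(a).

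So $G'$ is sparse and has a valid partition $\psi$. As shown above, $y\in F$, and now $y$ is ready. Consider $\varphi_2\cup\psi$. Either $y$ is clean under $\psi$, or $ry$ is the only red edge between $R\cup S$ and $O$. In both cases the partition is valid on $G$, a contradiction. ∎

**Lemma 10.** *Let $x$ be a connector with neighbours $v$ and $w$. In $G-x$ one can lower $p(w)$, at a cost between 0 and 10, so that the resulting instance is sparse and $w$ is in $I$ or clean in each of its valid partitions. This remains true if we also delete $v$ and any connectors adjacent to $v$.*

*Proof.* Let $R$ have minimum potential subject to $w\in R$ and $x\notin R$. If $\rho(R)\ge11$, clear $w$.

Otherwise apply Lemma 9 with $S=\{x\}$, $r=x$, $y=v$ and $\gamma=11$. It gives $v\notin R$. It also shows that no valid partition of $R$ has $w$ in $F$ and ready, since adding $x$ to $F$ or to $I$ would give $\varphi_1$ and $\varphi_2$.

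If $\rho(R)\ge6$, reserve at $w$. If $\rho(R)\le5$, change nothing; then $w$ is locked in $R$ by Corollary 7. In both cases $G-x$ stays sparse, and every valid partition of the resulting instance on $R$ has $w\in I$.

It remains to see that $R$ contains no connector adjacent to $v$. Such a connector differs from $w$ by Lemma 8. It has at most one neighbour in $R$, so deleting it from $R$ would lower the potential. ∎

**Lemma 11.** *A 3-vertex of type $(3,2)$ or $(3,1)$ is adjacent to at most one connector.*

*Proof.* Suppose that such a vertex $v$ has neighbours $x_1,x_2,y$, where $x_i$ is a connector with other neighbour $w_i$. Put $S=\{v,x_1,x_2\}$ and $H=V\setminus S$. By Lemma 8, $w_1,w_2\in H$. No valid partition of $H$ has $w_1,w_2\in I$, since we could then add $S$ to $F$.

Suppose first that $w_1=w_2$. By Lemma 10 and the last remark, $G-x_1$ has a valid partition with $w_1$ clean. In particular $x_2\in F$. Putting $x_1$ in the class not containing $v$ gives a valid partition of $G$. So $w_1\ne w_2$.

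We claim that every subset of $H$ containing $w_1$ and $w_2$ has potential at least 16. Otherwise let $R$ be such a set of minimum potential. Lemma 9 applies with $r=v$, since $\gamma\ge85-69=16$. By Lemma 10, $H$ has a valid partition with $w_1$ in $I$ or clean. At least one $w_i$ is in $F$. Restrict this partition to $R$ and extend it to $R\cup S$ in two ways.

* For $\varphi_1$, put $v,x_2$ in $F$. Put $x_1$ in $I$ if $w_1,w_2\in F$, and in $F$ otherwise. The red component of $v$ is $\{v,x_1,w_1\}$ in the first case and $\{v\}$ in the second.
* For $\varphi_2$, put $v$ in $I$ and $x_1,x_2$ in $F$.

These partitions contradict Lemma 9, which proves the claim.

In $H$, lower $p(w_1)$ as in Lemma 10, and reserve at $w_2$ unless it is locked in $H$. The total cost is at most 15. The result is sparse: use the claim for sets containing both vertices, Lemma 10 for sets containing only $w_1$, and Corollary 7 for sets containing only $w_2$. So $H$ has a valid partition with $w_1$ in $I$ or clean, and with $w_2$ ready.

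Put $v$ in $F$. Put $x_1$ in $I$ exactly when $w_1\in F$, and put $x_2$ in $I$ exactly when $w_2,y\in F$. Then $d_I(v)\le2$, and at most one blue edge leaves $S$. If $x_1\in I$, the red path $vx_1w_1$ ends at a vertex with no other red edge. Apart from this path, $v$ meets at most one red edge. So the partition is valid, a contradiction. ∎

**Lemma 12.** *Suppose that all neighbours of a $d$-vertex $v$ are connectors. If $d\le3$, then $p(v)q(v)=0$. If $d=4$, then $v$ is not full.*

*Proof.* Suppose otherwise. Let the connectors be $x_1,\dots,x_d$, with other neighbours $w_1,\dots,w_d$, not necessarily distinct. Put $S=\{v,x_1,\dots,x_d\}$ and $H=V\setminus S$. By Lemma 8, all $w_i$ lie in $H$.

Take any valid partition of $H$. If $w_i\in F$ for at most one index $i$, add $S$ to $F$. If $w_i\in I$ for at most one index, add $v$ to $I$ and the connectors to $F$. These extensions are valid, so $d=4$ and $w_i\in F$ for exactly two indices. If one of these two vertices $w_i$ is ready, we can add $x_i$ to $I$ and the rest of $S$ to $F$. It therefore suffices to find a valid partition of $H$ in which $w_i$ is ready for at least three indices.

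For $J\subseteq\{1,2,3,4\}$, let $f(J)$ be the minimum potential of a subset of $H$ containing $w_i$ for all $i\in J$. Then $f$ is submodular. Let $U$ be the set of indices $i$ for which $w_i$ is not locked in $H$; thus $|U|\ge2$. We have:

* $f(\{1,2,3,4\})\ge22$, since adding $S$ lowers the potential by 21;
* $f(J)\ge15$ if $|J|=3$, by Lemma 6(a), since adding $v$ and the three corresponding connectors lowers the potential by 10;
* $f(J)\ge9$ if $J$ meets $U$, by Corollary 7.

Call a nonempty set $J\subseteq U$ *bad* if $f(J)\le5|J|$. No singleton is bad. By submodularity, the values of $f$ on two distinct pairs in $U$ sum to at least $\min\{22,15+9\}>20$. On two distinct triples in $U$ they sum to at least $22+9>30$. So there is at most one bad pair and at most one bad triple.

Consequently some $J\subseteq U$ of size $|U|-1$ contains no bad set. (When $|U|=4$, two of the four triples do not contain a given pair.) Reserving at $w_i$ for each $i\in J$ keeps $H$ sparse and gives the required partition. ∎

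## 5. Relays

A *3-relay* is a full 3-vertex adjacent to a connector. This connector is unique by Lemma 11. A *2-relay* is a 2-vertex of type $(2,2)$ that is not adjacent to a wall. By Lemma 8, a 2-relay is adjacent to no connector and to no 2-relay.

Thus every relay $t$ has exactly two neighbours that are not connectors. We call them its *side neighbours*. Note also that $p(t)$ equals the degree of $t$.

**Lemma 13.** *A 3-relay that is adjacent to a 2-relay is adjacent to no other relay.*

*Proof.* Suppose that the neighbours of a 3-relay $v$ are a 2-relay $s$, a connector $x$ and a relay $t$. Let $a$ and $b$ be the other neighbours of $s$ and $x$, respectively. Put $S=\{s,v,x\}$ and $H=V\setminus S$. The vertices $a,b,t$ lie in $H$ and need not be distinct.

We first show that $H$ has a valid partition with $a$ and $b$ ready. By Corollary 7 we may assume that they are distinct and not locked in $H$. To reserve at both, it is then enough that a set $R\subseteq H$ of minimum potential containing both has $\rho(R)\ge11$.

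If $t\in R$, then $\rho(R)=\rho(R\cup S)+21\ge22$. Otherwise $R\cup S$ is a piece of potential $\rho(R)-4$, with $v$ on its boundary. Take a valid partition of $R$ with $b$ ready. Add $s,v$ to $F$, and add $x$ to the class not containing $b$. This is valid, so $\rho(R)\ge13$ by Lemma 6.

Now take a valid partition of $H$ with $a,b$ ready. If $t\in I$ has a neighbour in $I$, move $t$ to $F$. This preserves validity, as $t$ has at most $p(t)-1\le2$ neighbours in $H$. It also keeps $a,b$ ready, because if $t\in\{a,b\}$ then $t$ has at most $p(t)-2$ neighbours in $H$. Extend the partition as follows, putting all unmentioned vertices of $S$ in $F$.

* If at most one entry of $(a,b,t)$ is in $F$, put nothing in $I$.
* If $t$ and exactly one of $a,b$ are in $F$, put $s$ in $I$ when $a\in F$, and put $x$ in $I$ when $b\in F$.
* If $a,b\in F$ and $t$ is ready, put $v$ in $I$.
* If $a,b\in F$ and $t$ is not ready, put $x$ in $I$. Here all neighbours of $t$ other than $v$ lie in $I$, so no blue cycle arises.

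Each extension is valid, a contradiction. ∎

Call a partition of $G$ *almost valid* if it satisfies (V1), has no red cycle, and has exactly one blue cycle.

**Lemma 14.** *For every 3-relay $v$ there is an almost valid partition in which $v$ is clean and the blue cycle passes through $v$ and both its side neighbours.*

*Proof.* Let $x$ be the connector of $v$, with other neighbour $w$. By Lemma 10, $G-x$ has a valid partition with $w$ in $I$ or clean. If $v$ and $w$ are in different classes, add $x$ to $F$. If both are in $F$, add $x$ to $F$ when $d_I(v)=2$, and to $I$ otherwise. These extensions are valid, so in fact $v,w\in I$.

Move $v$ to $F$ and add $x$ to $F$. Then (V1) holds and there is no red cycle, so there is a blue cycle. Every blue cycle passes through $v$ and avoids $x$, so it uses both side neighbours. It is unique because the blue edges not at $v$ form a forest. All three neighbours of $v$ are in $F$, so $v$ is clean. ∎

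**Lemma 15.** *Every component of the subgraph induced by the relays is a single 2-relay, an edge joining a 2-relay to a 3-relay, or a path of at most three 3-relays.*

*Proof.* Suppose that a 2-relay $s$ is adjacent to two 3-relays $v$ and $t$. Apply Lemma 14 to $v$. The blue cycle passes through $v,s,t$, so $d_I(t)\le1$. Since $v$ is clean, moving $s$ to $I$ gives a valid partition, a contradiction. Together with Lemma 13, this settles the components that contain a 2-relay.

For the other components we use the following claim.

*Claim.* Take an almost valid partition with blue cycle $C$. Let $u$ be a 3-relay on $C$ whose side neighbours are both 3-relays. Let $x$ be its connector, with other neighbour $w$. If one side neighbour of $u$ is clean, then $w\in I$ and the other side neighbour is not clean.

Suppose not. Move $u$ to $I$ and put $x$ in $F$. This destroys $C$. It creates no blue cycle, as $x$ meets at most one blue edge. At least two neighbours of $u$ meet no red edge except the one to $u$: the clean side neighbour, and either $x$ or the other side neighbour. So there is no red cycle. Since $u$ was on $C$, we have $d_I(u)\le1$. Thus (V1) can fail only at a side neighbour $t$ of $u$. We repair such failures one at a time.

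* If $t\in I$ has two neighbours in $I$, move $t$ to $F$.
* If $t\in F$ has three neighbours in $I$, move its connector to $F$.

Neither move creates a red edge or a new failure of (V1). Any new blue cycle would pass through $t$, but $t$ meets at most one blue edge after the move. We obtain a valid partition of $G$. This contradiction proves the claim.

In the situation of the claim, $w\in I$ implies that $x$ is not on $C$. So both side neighbours of $u$ are on $C$. Putting $x$ in $F$, if it is not already there, keeps the partition almost valid with the same cycle. It makes $u$ clean and keeps clean vertices clean.

Now suppose that a component consisting of 3-relays is a cycle or has at least four vertices. Take consecutive vertices $v_1,v_2,v_3,v_4$ in it, allowing $v_4=v_1$. Apply Lemma 14 to $v_1$. By the previous paragraph with $u=v_2$, the vertex $v_3$ is on $C$ and we can make $v_2$ clean. With $u=v_3$, we can then make $v_3$ clean. Now both side neighbours of $v_2$ are clean, contradicting the claim. ∎

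**Lemma 16.** *Let $z$ be a wall of degree 2 whose neighbours $x,x'$ are full 2-vertices. Then neither $x$ nor $x'$ is adjacent to a relay.*

*Proof.* Put $P=\{x,z,x'\}$, and let $y,y'$ be the other neighbours of $x,x'$. Suppose that $y$ is a relay. By Lemma 8 it is a 3-relay, and its connector $u$ differs from $y'$. Put $S=P\cup\{y,u\}$.

If $y$ and $y'$ are distinct and nonadjacent, replace $P$ by the edge $yy'$. The smaller instance is sparse, because $P$ and its four incident edges contribute $51-68=-17$ to the potential. A valid partition of it extends to $G$ by adding $P$ to $F$.

If $y=y'$, take a valid partition of $G-S$. Add $y$ to $I$ and the rest of $S$ to $F$.

Finally, suppose that $y$ and $y'$ are adjacent. Adding $P\cup\{y\}$ to a subset of $V\setminus S$ containing $y'$ lowers its potential by 11. So $G-S$ stays sparse when we clear $y'$. Take a valid partition of the result. If $y'\in I$, add $S$ to $F$. If $y'$ is clean, add $y$ to $I$ and the rest of $S$ to $F$.

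In every case we obtain a valid partition of $G$, a contradiction. ∎

## 6. Discharging

Give each $d$-vertex $v$ the charge $2\rho(v)-17d$. The total charge is $2\rho(V)>0$.

By Lemma 4, a 2-vertex with $\rho>15$ is either full, with charge 12, or of type $(2,2)$, with charge 2. Call such a vertex an *outlet* if it is adjacent to a wall. Otherwise it is a connector or a 2-relay. Apply the following rules in order.

1. Each connector sends 6 to each of its neighbours.
2. Each component of relays pools its charge. It sends half along each of the two edges that join it to side neighbours outside the component.
3. Each outlet sends all its current charge to one adjacent wall.

After Rule 1, a 3-relay has charge $46-51+6=1$ and a 2-relay has charge 2. By Lemma 15, Rule 2 therefore sends at most $3/2$ along any edge. No two connectors are adjacent, by Lemma 8. So connectors, relays and outlets all end with charge 0.

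*Walls.* By Lemma 8, an outlet receives nothing under Rule 1. It receives at most $3/2$ under Rule 2. So it sends at most $27/2$ if it is full, and at most $7/2$ otherwise. A wall of degree $d\ge3$ thus ends with charge at most $10-17d+\frac{27}{2}d<0$.

A wall of degree 2 starts with charge $-24$. If both its neighbours are full 2-vertices, it receives at most $12+12$, by Lemma 16. Otherwise it receives at most $\frac{27}2+\frac72=17$. In both cases it ends with charge at most 0.

*All other vertices.* Let $v$ be a $d$-vertex that is not a connector, relay, outlet or wall, and suppose that it is adjacent to $j$ connectors. Its final charge is at most
$$2\rho(v)-17d+6j+\tfrac32(d-j)=2\rho(v)-\tfrac{31}2d+\tfrac92j .$$
The table shows that this is negative.

| $d$ | $j$ | $\rho(v)$ at most | reason | final charge at most |
|---|---|---|---|---|
| 2 | 0 | 15 | not a connector, relay or outlet | $-1$ |
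| 2 | 1 | 13 | Lemma 8 | $-1/2$ |
| 2 | 2 | 8 | Lemmas 8 and 12 | $-6$ |
| 3 | 0 | 23 | | $-1/2$ |
| 3 | 1 | 19 | not a relay | $-4$ |
| 3 | 2 | 18 | Lemma 11 | $-3/2$ |
| 3 | 3 | 15 | Lemma 12 | $-3$ |
| 4 | $\le3$ | 23 | | $-5/2$ |
| 4 | 4 | 19 | Lemma 12 | $-6$ |
| $\ge5$ | $\le d$ | 23 | | $46-11d$ |

Every vertex ends with charge at most 0, although the total charge is positive. This contradiction proves Theorem 3, and hence Theorem 1. ∎

## 7. Remaining questions

The bound in Proposition 2 is exact for $k=1$ by [3], and for $k=2$ by Theorem 1. We do not know whether
$$h(k)=\frac{6k^2+8k+6}{2k^2+3k+3}$$
for every $k$. The case $k=3$ would give $h(3)=14/5$.

Since $h(2)=46/17$, any further increase in the maximum average degree bound for star 5-colouring must use colourings that do not come from $\mathcal{FI}_2$-partitions.
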